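\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calV}{{\cal V}}
\newcommand{\calK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Rh}{\widehat{R}}

\title{A short proof of stability for a two speed hyperbolic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be the response of the system $CU_{tt}-U_{xx}-A(x)U_x-B(x)U=0$ on
$x\ge0$ to an impulse at $x=0$, where $C$ is a constant positive diagonal
matrix. Rakesh and Sacks proved a Lipschitz estimate for the unknown entries
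of $A,B$ in terms of $U_x(0,\cdot)$. We give a short, self-contained proof,
with one derivative fewer on the coefficients. The data is the boundary
value of a continuous kernel which solves a Riccati equation. All the
characteristics of that equation point to the same side, so the estimate
follows from Gronwall's inequality, as it does for a single speed.
\end{abstract}

\section{Introduction}

Throughout, matrices are real and $2\times2$, $|M|:=\max_{ij}|M_{ij}|$, $H$ is
the Heaviside function, and $*$ is convolution in $t$ at fixed $x$. Functions
defined only for $t\ge0$ are extended by zero. We write $a\cleq b$ if $a$ is
at most a constant times $b$. Fix $0<\lambda<\mu$ and set
\[
c_1=\lambda,\quad c_2=\mu,\quad c_{ij}=c_i+c_j,\quad
\Lambda=\text{diag}(c_1,c_2),\quad C=\Lambda^2 .
\]
For matrices $A(x),B(x)$ let $\calL V:=CV_{tt}-V_{xx}-AV_x-BV$, and consider
the initial boundary value problem
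\begin{equation}\label{eq:ibvp}
\calL U=0 \ \text{ on } [0,\infty)\times\R,\qquad
U=0 \ \text{ for } t<0,\qquad U(0,t)=\delta(t)I .
\end{equation}
The inverse problem is to determine entries of $A,B$ from $U_x(0,\cdot)$. It
comes from the testing of composite beams; see \cite{MNS05}. Its difficulty
is that there are two speeds, $1/\lambda$ and $1/\mu$, and a slow impulse
generates fast waves which run ahead of it.

A formal calculation shows how to avoid following these waves. We look for a
relation $U_x=NU$, valid at every depth $x$, with
\begin{equation}\label{eq:N}
NV:=-\Lambda V_t+P(x)V+R*V
\end{equation}
for some matrices $P(x)$ and $R(x,t)$. Such a relation implies $\calL U=0$ if
$N$ satisfies the Riccati equation $N_x+(N+A)N+B=C\partial_t^2$. The terms of
order one in $\partial_t$ determine $P$, and we define
\begin{equation}\label{eq:PSQ}
P_{ij}:=-\frac{c_j}{c_{ij}}A_{ij},\qquad S:=A+P,\qquad Q:=B+P'+SP .
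\end{equation}
Since $S_{ij}=c_iA_{ij}/c_{ij}$, we have $\Lambda P+S\Lambda=0$. With
\[
F=F(R):=SR+RP+R*R,
\]
the remaining terms give
\[
(\partial_x-c_{ij}\partial_t)R_{ij}=-F_{ij}\quad(t>0),\qquad
c_{ij}R_{ij}(x,0)=Q_{ij}(x).
\]
The slopes $-c_{ij}$ of the characteristics differ, but they are all
negative. Therefore every entry of $R(x,t)$ can be reached from the line
$x=0$, where $R$ is the regular part of the data. On the line $t=0$ the
kernel returns $Q(x)$, and so $B+P'$ up to lower order terms. This is the
mechanism behind the following theorem.

\begin{theorem}[Stability]\label{thm:stability}
Let $X,K>0$. Let $A,\At\in C^1[0,X]$ and $B,\Bt\in C[0,X]$ satisfy
$\|A\|_{C^1}+\|B\|_{C^0}\le K$, $\|\At\|_{C^1}+\|\Bt\|_{C^0}\le K$ and
$A(0)=\At(0)$. Assume that
\begin{equation}\label{eq:hyp}
\text{for each } (i,j),\ \text{ either } A_{ij}\equiv\At_{ij}
\ \text{ or } \ B_{ij}\equiv\Bt_{ij}.
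\end{equation}
If $U,\Ut$ are the corresponding solutions of \eqref{eq:ibvp}, then for all
$x\in[0,\lambda X/\mu]$
\begin{equation}\label{eq:stability}
|(B-\Bt)(x)|+|(A'-\At')(x)|\ \cleq\
\max_{[0,2\mu x]}|U_x(0,\cdot)-\Ut_x(0,\cdot)| ,
\end{equation}
where the constant depends only on $X,K,\lambda,\mu$.
\end{theorem}

As in \cite{RS10}, $U$ and $\Ut$ are defined after the coefficients have been
extended to $[0,\infty)$ with finite norms. We shall see that the data up to
time $2\lambda X$, which is all that enters \eqref{eq:stability}, does not
depend on the extension.\footnote{The arXiv version of \cite{RS10} states the
theorem for solutions on the region $t+\lambda x\le\lambda X$. Its estimate
and its proof use the data up to time $2\lambda X$, so the region meant is
$t+\lambda x\le2\lambda X$.} We shall also see that the difference of the
data has no singular part and is continuous on $t\ge0$.

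Theorem \ref{thm:stability} contains the stability theorem of Rakesh and
Sacks \cite[Theorem 1]{RS10}. They take $A,\At$ in $C^2$ with zero diagonals
and $B,\Bt$ in $C^1$, with these norms bounded by $K$ and $A(0)=\At(0)$. They
then assume that $A=\At$, or that $B$ and $\Bt$ agree off the diagonal. Each
alternative implies \eqref{eq:hyp}, and their conclusion is
\eqref{eq:stability}. Our proofs use only that $0<\lambda\le c_i\le\mu$, so
they apply also to $n\times n$ systems, whether or not the speeds are
distinct.

We define $R$ by integrating the equation found above along its
characteristics.

\begin{theorem}[Existence of the kernel]\label{thm:kernel}
Let $A\in C^1[0,\infty)$ and $B\in C[0,\infty)$ satisfy
$\|A\|_{C^1}+\|B\|_{C^0}\le K$. There is exactly one continuous $R$ on
$[0,\infty)^2$ which is bounded on every strip $[0,\infty)\times[0,T]$ and
satisfies
\begin{equation}\label{eq:R}
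R_{ij}(x,t)=\frac1{c_{ij}}Q_{ij}\Big(x+\frac t{c_{ij}}\Big)
+\int_x^{x+t/c_{ij}}F_{ij}\big(y,\,t+c_{ij}(x-y)\big)\,dy .
\end{equation}
The bound on the strip depends only on $K,T,\lambda,\mu$. Moreover,
$R(0,\cdot)$ on $[0,2\lambda X]$ depends only on $A,B$ on $[0,X]$.
\end{theorem}

For self-adjoint $\calL$, Belishev, Blagovestchenskii and Ivanov \cite{BBI97}
found boundary inputs whose waves travel only at the slow speed. They
recovered the coefficients from the data together with a function describing
those inputs. Morassi, Nakamura and Sini \cite{MNS05} obtained uniqueness
from the data alone when $A=0$ and $B$ is symmetric. The proof in
\cite{RS10}, which is the only earlier proof of \eqref{eq:stability} known to
us, has three parts. The first is a progressing wave expansion, justified by
a $C^2$ theory for a characteristic transmission problem. The second
constructs slow waves for general $A,B$, using two speed energy estimates.
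The third applies Green's identity to four pairs of singular solutions. None
of these parts is needed here. For a related first order system, see Rakesh,
Tang and Lacey \cite{RTL15}.

The use of a Riccati equation for a depth dependent kernel is not new. It is
the basis of invariant imbedding and layer stripping \cite{CK83,BLK85}, and
imbedding equations have been derived for systems with several speeds
\cite{BF98,Diss}. Closest to our argument is Simon's proof of the local
Borg--Marchenko theorem \cite{Si99}. For a scalar equation with $A=0$, our
$R$ is his $A$-amplitude up to normalization, \eqref{eq:R} is an integrated
form of his equations (1.26) and (1.28), and he too obtains uniqueness by
continuing the kernel in $x$. He also notes the extension to matrix
potentials, with a single speed. What we add is the observation that this
scheme survives unequal speeds and a first order term, and that it yields
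\eqref{eq:stability}. We construct $R$ first, by a contraction argument, and
only afterwards connect it with $U$. In this order no information about the
interior singularities of $U$ is required.

The connection comes from an exact factorization of $\calL$ into two one-way
operators, which also solves the forward problem.

\begin{theorem}[The forward problem and its data]\label{thm:forward}
Under the hypotheses of Theorem \ref{thm:kernel}, problem \eqref{eq:ibvp} has
exactly one solution in $C^2([0,\infty),\cD'(\R))$, and
\begin{equation}\label{eq:data}
U_x(0,t)=-\Lambda\,\delta'(t)+P(0)\,\delta(t)+R(0,t)H(t).
\end{equation}
\end{theorem}

In Section \ref{sec:stability} we deduce Theorem \ref{thm:stability} from
Theorems \ref{thm:kernel} and \ref{thm:forward}. These are proved in Sections
\ref{sec:kernel} and \ref{sec:forward}. No result from the papers cited above
is used.

\section{Proof of Theorem \ref{thm:stability}}\label{sec:stability}

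By Theorems \ref{thm:kernel} and \ref{thm:forward} we may choose the
extension freely. For $x>X$ put $A(x)=A(X)+A'(X)\sin(x-X)$ and $B(x)=B(X)$,
and do the same for $\At,\Bt$. This at most doubles $K$. In this section
constants depend only on $X,K,\lambda,\mu$; in particular
$|R|,|\Rt|\cleq1$ for $t\le2\lambda X$. We write $\Delta A=A-\At$,
$\Delta R=R-\Rt$, and so on.

Fix $\xi\in[0,\lambda X/\mu]$, and for $0\le x\le\xi$ define the continuous
functions
\[
e(x):=\max_{0\le t\le2\mu(\xi-x)}|\Delta R(x,t)|,\qquad
g(x):=e(x)+|\Delta A(x)| .
\]
Since $\Delta A(0)=0$, formula \eqref{eq:data} gives
$\Delta U_x(0,t)=\Delta R(0,t)H(t)$. So $e(0)$ is the right side of
\eqref{eq:stability} at $\xi$.

Setting $t=0$ in \eqref{eq:R} gives $Q_{ij}(x)=c_{ij}R_{ij}(x,0)$, hence
$|\Delta Q|\cleq e$. By \eqref{eq:PSQ},
\[
\Delta B_{ij}-\frac{c_j}{c_{ij}}\Delta A_{ij}'
=\big(\Delta Q-\Delta(SP)\big)_{ij},\qquad |\Delta(SP)|\cleq|\Delta A| .
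\]
By \eqref{eq:hyp}, one of the two terms on the left vanishes. Therefore
\begin{equation}\label{eq:coef}
|\Delta B(x)|+|\Delta A'(x)|\cleq g(x),\qquad 0\le x\le\xi .
\end{equation}

Next, subtract \eqref{eq:R} at the point $(0,t+c_{ij}x)$ from \eqref{eq:R} at
$(x,t)$. The terms with $Q$ cancel, leaving
\begin{equation}\label{eq:side}
R_{ij}(x,t)=R_{ij}(0,t+c_{ij}x)
-\int_0^xF_{ij}\big(y,\,t+c_{ij}(x-y)\big)\,dy .
\end{equation}
Let $t\le2\mu(\xi-x)$. Because $c_{ij}\le2\mu$, all the points $(y,s)$ which
occur in \eqref{eq:side} satisfy $s\le2\mu(\xi-y)$. At such a point
\[
\Delta F=(\Delta S)R+\St\,\Delta R+(\Delta R)P+\Rt\,\Delta P
+(\Delta R)*R+\Rt*\Delta R
\]
is bounded by a constant times $g(y)$. Subtracting the two versions of
\eqref{eq:side}, we get $e(x)\cleq e(0)+\int_0^xg$. Also
$|\Delta A(x)|\le\int_0^x|\Delta A'|\cleq\int_0^xg$ by \eqref{eq:coef}. Thus
\[
g(x)\cleq e(0)+\int_0^xg(y)\,dy,\qquad 0\le x\le\xi .
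\]
Gronwall's inequality gives $g(\xi)\cleq e(0)$, and \eqref{eq:coef} at
$x=\xi$ is then \eqref{eq:stability}.
\hfill{\bf QED}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

Fix $T>0$. On the bounded continuous matrix functions on
$[0,\infty)\times[0,T]$ we use Bielecki's weighted norm
$\|R\|:=\sup e^{-\gamma t}|R(x,t)|$, with $\gamma>0$ to be chosen. Let
$\Phi(R)$ be the right side of \eqref{eq:R}. After a change of variable,
\[
\Phi(R)_{ij}(x,t)=\frac1{c_{ij}}\left[Q_{ij}\Big(x+\frac t{c_{ij}}\Big)
+\int_0^tF(R)_{ij}\Big(x+\frac{t-s}{c_{ij}},\,s\Big)\,ds\right].
\]
We have $\|R*\Rh\|\le2T\|R\|\,\|\Rh\|$ and
$\int_0^te^{\gamma s}ds\le e^{\gamma t}/\gamma$. Hence there is a $k>0$,
depending on $K,T,\lambda,\mu$ but not on $\gamma$, such that
\begin{equation}\label{eq:lip}
\|\Phi(0)\|\le k,\qquad
\|\Phi(R)-\Phi(\Rh)\|\le\frac k\gamma\,\big(1+\|R\|+\|\Rh\|\big)\,\|R-\Rh\| .
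\end{equation}
Take $\gamma=2k(1+4k)$. On the ball $\|R\|\le2k$ the map $\Phi$ has Lipschitz
constant at most $1/2$, and so $\|\Phi(R)\|\le k+k$ there. Thus $\Phi$ is a
contraction of this ball, and its fixed point $R=\lim_m\Phi^m(0)$ satisfies
$|R|\le2ke^{\gamma T}$.

Any two bounded solutions on the strip coincide, by \eqref{eq:lip} with
$\gamma$ large. So the solutions for different $T$ fit together on
$[0,\infty)^2$. Finally, since $c_{ij}\ge2\lambda$, the values of $\Phi(R)$
on the triangle $t+2\lambda x\le2\lambda X$ involve only $R$ on that triangle
and $A,B$ on $[0,X]$. Applying this to the iterates $\Phi^m(0)$ proves the
last assertion.
\hfill{\bf QED}

\section{Proof of Theorem \ref{thm:forward}}\label{sec:forward}

Let $\calV^k$ be the set of matrix functions $V$ on $[0,\infty)\times\R$
which vanish for $t\le0$ and have continuous derivatives
$\partial_x^j\partial_t^mV$ for all $j\le k$ and all $m$. We read
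\eqref{eq:ibvp} in the usual way, by smoothing in $t$. A family of
distributions $U(x,\cdot)$ is a solution in $C^2([0,\infty),\cD'(\R))$
exactly when, for every scalar $\phi\in C_c^\infty(0,\infty)$, the function
$V=U*\phi$ satisfies
\begin{equation}\label{eq:smooth}
V\in\calV^2,\qquad \calL V=0,\qquad V(0,t)=\phi(t)I .
\end{equation}
Define $N$ by \eqref{eq:N}, with the kernel $R$ of Theorem \ref{thm:kernel}.
It maps $\calV^0$ to $\calV^0$ and commutes with $\partial_t$.

\subsection{Factorization}

We claim that $N$ maps $\calV^1$ to $\calV^1$, and that
\begin{equation}\label{eq:factor}
-\calL V=(\partial_x+N+A)(\partial_x-N)V,\qquad V\in\calV^2 .
\end{equation}
Let $\psi(t)$ be a smooth scalar function which vanishes for $t\le0$.
Convolve \eqref{eq:R} with $\psi$, substitute $y=x+s/c_{ij}$ for the
convolution variable $s$ in the first term, and use Fubini's theorem in the
second. The result is
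\[
(R_{ij}*\psi)(x,t)=\int_x^\infty
\big(Q_{ij}\psi+F_{ij}*\psi\big)\big(y,\,t+c_{ij}(x-y)\big)\,dy ,
\]
where $(Q_{ij}\psi)(y,s)=Q_{ij}(y)\psi(s)$. The function
$Q_{ij}\psi+F_{ij}*\psi$ and all its time derivatives are continuous, and the
integrand vanishes for $y\ge x+t/c_{ij}$. So we may differentiate, and
\[
(R_{ij}*\psi)_x=c_{ij}R_{ij}*\psi'-Q_{ij}\psi-F_{ij}*\psi .
\]
Note that $c_{ij}R_{ij}=(\Lambda R+R\Lambda)_{ij}$. For $V\in\calV^1$ the
product rule now shows that $NV\in\calV^1$, with
\[
(NV)_x=NV_x+(P'-Q)V+(\Lambda R+R\Lambda)*V_t-F*V .
\]
On the other hand, $N+A=-\Lambda\partial_t+S+R\,*$ and
$\Lambda P+S\Lambda=0$, so multiplying out gives
\[
(N+A)NV=CV_{tt}+SPV-(\Lambda R+R\Lambda)*V_t+F*V .
\]
Adding the two identities and using $Q=B+P'+SP$, we obtain
\[
(NV)_x+(N+A)NV=NV_x+CV_{tt}-BV .
\]
For $V\in\calV^2$, the right side of \eqref{eq:factor} is
$V_{xx}+(N+A)V_x$ minus this expression. That equals
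$V_{xx}+AV_x-CV_{tt}+BV$, which proves the claim.

\subsection{The two one-way equations}

\noindent{\bf The data.} Let $V$ satisfy \eqref{eq:smooth} and put
$W:=V_x-NV\in\calV^1$. By \eqref{eq:factor},
$\Lambda W_t-W_x=SW+R*W$. This system carries signals only to the left, so it
needs no boundary condition at $x=0$. Integrating along characteristics from
$t=0$,
\[
W_{ij}(x,t)=\frac1{c_i}\int_0^t(SW+R*W)_{ij}\Big(x+\frac{t-s}{c_i},\,s\Big)\,ds .
\]
Fix $T>0$, and for $0\le t\le T$ let $w(t)$ be the maximum of $|W(y,s)|$ over
$y\ge0$, $0\le s\le t$, $s+\lambda y\le T$. Since $c_i\ge\lambda$, a
characteristic followed backwards stays in this set. Hence
$w(t)\cleq\int_0^tw$, and $w=0$ by Gronwall's inequality. As $T$ is
arbitrary,
\begin{equation}\label{eq:right}
V_x=NV .
\end{equation}
In particular, any solution $U$ of \eqref{eq:ibvp} satisfies
\[
U_x(0,\cdot)*\phi=-\Lambda\phi'+P(0)\phi+R(0,\cdot)*\phi
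\]
for every $\phi\in C_c^\infty(0,\infty)$, and this is \eqref{eq:data}. The
argument for $t<T$ used the equation only where $t+\lambda x\le T$, so it
applies equally to solutions given only on that region.

\medskip
\noindent{\bf Existence and uniqueness.} Equation \eqref{eq:right} reads
$V_x+\Lambda V_t=PV+R*V$. With the boundary value $V(0,t)=\phi(t)I$, its
integrated form is
\begin{equation}\label{eq:volterra}
V=\text{diag}\big(\phi(t-c_1x),\,\phi(t-c_2x)\big)+\calK V,
\end{equation}
where
\[
(\calK V)_{ij}(x,t):=\int_0^x(PV+R*V)_{ij}\big(y,\,t-c_i(x-y)\big)\,dy .
\]
Consider continuous functions on $[0,Y]\times(-\infty,T]$ which vanish for
$t\le0$, with the supremum norm. By induction, $\calK^m$ has norm at most
$(\kappa Y)^m/m!$ on this space, with $\kappa$ independent of $m$. Hence
\eqref{eq:volterra} has exactly one continuous solution vanishing for
$t\le0$, for any continuous $\phi$ vanishing for $t\le0$. By
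\eqref{eq:right}, this shows that each $U*\phi$, and therefore $U$, is
unique.

For existence, let $Z$ be the solution of \eqref{eq:volterra} with $tH(t)$ in
place of $\phi$, and put $U:=Z_{tt}$. The operator $\calK$ commutes with
convolution in $t$. So for $\phi\in C_c^\infty(0,\infty)$ the function
$V=U*\phi=Z*\phi''$ lies in $\calV^0$ and solves \eqref{eq:volterra}.
Differentiating \eqref{eq:volterra} in $x$ shows that $V\in\calV^1$ and
$V_x=NV$. Then $NV\in\calV^1$, so $V\in\calV^2$, and $\calL V=0$ by
\eqref{eq:factor}. Thus \eqref{eq:smooth} holds.
\hfill{\bf QED}

\end{document}
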